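\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\D{\mathbb{D}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\I{\mathcal{I}}
\def\Cl{\mathrm{Cl}}
\def\supp{\mathrm{supp}}
\def\Ext{\mathrm{Ext}}
\def\Cf{\v{C}ech factorizable}
\def\pE{\mathsf{E}}
\def\pN{\mathsf{N}}

\begin{document}

\title[The three space problem for Choquet groups]
{Completeness properties in extensions of topological groups: the three space problem for Choquet groups}
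\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banakh and Hryniv asked whether a topological group $G$ must be (strong) Choquet when a closed normal subgroup $H$ of $G$ and the quotient $G/H$ are. We answer both versions of the question in the negative: there is a meager Boolean group $G$ with a closed strong Choquet subgroup $H$ such that $G/H$ is the Cantor group.

We also find exactly which abelian kernels admit no counterexample. Call $H$ {\em \Cf\/} if it embeds in a product of completely metrizable groups so that club many of its projections to countable subproducts are closed. If the kernel $H$ is \Cf, then the Choquet, strong Choquet and Baire properties pass from $G/H$ to $G$. This applies to every $\omega$-narrow Choquet kernel. Conversely, if an abelian group $H$ is not \Cf, then some extension of a strong Choquet group by $H$ fails to be Choquet.
\end{abstract}

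\maketitle

{\em Every topological group in this paper is Hausdorff, and all results are theorems of ZFC.}

We write $\N=\{0,1,2,\dots\}$. Finite sets count as countable, and $[I]^{<\omega}$ is the family of finite subsets of a set $I$. A {\em club on $I$\/} is a family $\C$ of countable subsets of $I$ such that each countable subset of $I$ lies in a member of $\C$, and $\C$ contains the union of every increasing sequence of its members.

For a product $J=\prod_{i\in I}J_i$ and $\sigma\subseteq I$, we put $J_\sigma=\prod_{i\in\sigma}J_i$ and let $p_\sigma:J\to J_\sigma$ be the projection. The closure of a set $A$ is $\Cl(A)$, and the subgroup generated by $A$ is $\langle A\rangle$. A group is {\em Boolean\/} if all its elements have order at most $2$.

\section{Introduction}

Let $H$ be a closed normal subgroup of a topological group $G$. We call $G$ an {\em extension\/} of $G/H$ with {\em kernel\/} $H$. A {\em three space property\/} is one that $G$ has whenever $H$ and $G/H$ have it. Compactness, metrizability and Raikov completeness are classical examples \cite{AT,RD}. Pseudocompactness is another \cite{CRob}, while countable compactness is not \cite{BT}.

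The Baire property is not a three space property, because a product of two Baire groups need not be Baire \cite{vMP}. This obstacle disappears for Choquet spaces, also known as weakly $\alpha$-favorable spaces; see Definition \ref{def:games}. Indeed, White \cite{W} proved that products of Choquet spaces are Choquet, and that the product of a Choquet space and a Baire space is Baire. Banakh and Hryniv therefore posed the following problem.

\begin{problem}[{\cite[Problem 3]{BH}}]
\label{problem}
Suppose that $H$ is a closed normal subgroup of a topological group $G$, and that both $H$ and $G/H$ are (strong) Choquet. Must $G$ be (strong) Choquet?
\end{problem}

Earlier work gives a positive answer in three cases. The first is when $G$ is homeomorphic to $H\times G/H$. The second is when $H$ and $G/H$ are metrizable, for then both are completely metrizable by \cite[Theorem 4]{BH}. The third is when $H$ and $G/H$ are precompact, for then both are pseudocompact by \cite[Theorem 3]{BH} and \cite{CR}, and \cite{CRob} applies. We know of no earlier counterexample.

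Our method comes from Dorantes-Aldama and Shakhmatov \cite{DS}. They use a closing-off argument to transfer pseudocompleteness from a group to many of its separable metrizable homomorphic images. Each such image is then Polish, because a Polish group has no proper comeager subgroup. This leads to their notion of a {\em Polish factorizable\/} group. They returned to factorization for weakly $\alpha$-favorable spaces in \cite{DS2}. Extensions are not studied in \cite{DS}, but it turns out that a non-separable form of Polish factorizability is precisely what governs Problem \ref{problem} for abelian kernels.

Section \ref{sec:properties} recalls the relevant completeness properties and introduces \Cf\ groups. Section \ref{sec:results} states the results. Theorem \ref{thm:example} solves both versions of Problem \ref{problem} negatively, with a compact metrizable quotient and a group $G$ that is not even Baire. Theorem \ref{thm:lifting} and Corollary \ref{cor:narrow} give a positive answer for \Cf\ kernels, among them all $\omega$-narrow Choquet groups. Theorem \ref{thm:characterization} shows that, for abelian kernels, this is the exact extent of the positive answer.

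The counterexample is built in Section \ref{sec:example}. Section \ref{sec:factorization} adapts the factorization theorem of \cite{DS} to groups whose metrizable images need not be separable. We use the result in both directions: to show that certain kernels are \Cf, and to show that certain extensions are not Choquet. Section \ref{sec:lifting} proves Theorem \ref{thm:lifting}. Section \ref{sec:technical} prepares the algebra for the proof of Theorem \ref{thm:characterization}, which occupies Section \ref{sec:converse}. Section \ref{sec:questions} lists some questions.

\section{Completeness properties and \Cf\ groups}
\label{sec:properties}

\begin{definition}
\label{def:games}
Let $X$ be a non-empty space.
\begin{itemize}
\item[(i)] In the {\em Choquet game\/} on $X$, players $\pE$ and $\pN$ alternately choose non-empty open sets $U_0\supseteq U_0'\supseteq U_1\supseteq U_1'\supseteq\cdots$, with $\pE$ choosing the sets $U_n$. Player $\pN$ wins if $\bigcap_nU_n\neq\emptyset$.
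\item[(ii)] In the {\em strong Choquet game\/}, $\pE$ also chooses a point $x_n\in U_n$, and the reply $U_n'$ must contain $x_n$.
\item[(iii)] $X$ is {\em (strong) Choquet\/} if $\pN$ has a winning strategy in the (strong) Choquet game.
\end{itemize}
\end{definition}

We shall use two theorems of Oxtoby. A space is Baire if and only if $\pE$ has no winning strategy in the Choquet game on it \cite[8.11]{K}. A dense subspace of a Polish space is Choquet if and only if it is comeager \cite[8.17]{K}.

\begin{definition}
A base $\B$ of non-empty open sets is {\em binary\/} if every non-empty subfamily of $\B$ whose members pairwise intersect has a common point.
\end{definition}

\begin{remark}
\label{rem:binary}
Suppose that $X$ has a binary base of clopen sets. Then $\pN$ wins the strong Choquet game by always playing members of this base. Moreover, $X$ is Telg\'arsky countably compact and S\'anchez-Okunev countably compact in the terminology of \cite{DS}. Hence $X$ has all twelve properties of the Telg\'arsky, Oxtoby, Todd and S\'anchez-Okunev series, each of which implies the Baire property; see \cite[Diagram 2]{DS}.
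\end{remark}

\begin{definition}
\label{def:Cf}
A topological group $H$ is {\em \Cf\/} if it can be embedded as a topological subgroup in a product $\prod_{i\in I}J_i$ of completely metrizable groups in such a way that, for some club $\C$ on $I$, the group $p_\sigma(H)$ is closed in $J_\sigma$ for every $\sigma\in\C$.
\end{definition}

This differs from Polish factorizability in two ways. The images $p_\sigma(H)$ are completely metrizable but need not be separable, and the family of these images is required to be closed under increasing countable unions of the index sets.

\begin{remark}
\label{rem:Gdelta}
A $G_\delta$-dense subgroup of a product of completely metrizable groups is \Cf. Indeed, for countable $\sigma$ the fibers of $p_\sigma$ are $G_\delta$-sets, so the subgroup projects onto $J_\sigma$.
\end{remark}

Recall that a topological group is {\em $\omega$-narrow\/} if countably many translates of each neighbourhood of the identity cover it. By Guran's theorem \cite{G}, such a group embeds in a product of second countable groups, and therefore in a product of Polish groups.

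In the diagram below, the arrow leaving ``$\omega$-narrow Choquet'' is Corollary \ref{cor:narrow:Cf}. The arrow leaving ``\Cf'' is the case $G=H$ of Theorem \ref{thm:lifting}.

$$
\xymatrix@C=1.5em{
\text{$\omega$-narrow Choquet}\ar[dr]& &\text{binary clopen base}\ar[d]& &\\
\text{completely metrizable}\ar[r]&\text{\Cf}\ar[r]&\text{strong Choquet}\ar[r]&\text{Choquet}\ar[r]&\text{Baire}
}
$$
\begin{center}
Diagram 1.
\end{center}

\section{Main results}
\label{sec:results}

We begin with the negative solution of Problem \ref{problem}.

\begin{theorem}
\label{thm:example}
There are a Boolean topological group $G$ and a closed subgroup $H$ of $G$ such that:
\begin{itemize}
\item[(i)] $H$ has a binary base of clopen sets; in particular, $H$ is strong Choquet;
\item[(ii)] $G/H$ is topologically isomorphic to the Cantor group $\Z_2^{\N}$;
\item[(iii)] $G$ is meager in itself.
\end{itemize}
\end{theorem}

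The Cantor group also has a binary base of clopen sets, so Remark \ref{rem:binary} yields the following.

\begin{corollary}
Neither the Choquet property, nor the strong Choquet property, nor any of the twelve properties mentioned in Remark \ref{rem:binary} is a three space property. This remains so for Boolean groups with compact metrizable quotient.
\end{corollary}

The situation changes when the kernel is \Cf. No commutativity is assumed in the next theorem.

\begin{theorem}
\label{thm:lifting}
Let $H$ be a \Cf\ closed normal subgroup of a topological group $G$.
\begin{itemize}
\item[(i)] If $G/H$ is strong Choquet, then so is $G$.
\item[(ii)] If $G/H$ is Choquet, then so is $G$.
\item[(iii)] If $G/H$ is Baire, then so is $G$.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{cor:narrow}
The conclusions of Theorem \ref{thm:lifting} hold whenever the closed normal subgroup $H$ is either
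\begin{itemize}
\item[(a)] an $\omega$-narrow Choquet group, or
\item[(b)] a $G_\delta$-dense subgroup of a product of completely metrizable groups.
\end{itemize}
In particular, both versions of Problem \ref{problem} have a positive answer for $\omega$-narrow $H$.
\end{corollary}

Case (a) covers pseudocompact kernels, and also Choquet kernels of the form $C_p(X,L)$ with $L$ a separable metrizable group. In either case of the corollary, the quotient is not assumed to be metrizable or $\omega$-narrow.

For abelian kernels, Theorem \ref{thm:lifting} has a converse.

\begin{theorem}
\label{thm:characterization}
The following are equivalent for an abelian topological group $H$:
\begin{itemize}
\item[(i)] $H$ is \Cf;
\item[(ii)] every extension of a Choquet group with kernel $H$ is Choquet;
\item[(iii)] every extension of a strong Choquet group with kernel $H$ is strong Choquet;
\item[(iv)] every abelian extension of a strong Choquet group with kernel $H$ is Choquet;
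\item[(v)] for every embedding of $H$ in a product $\prod_{i\in I}J_i$ of completely metrizable groups, there is a club $\C$ on $I$ such that $p_\sigma(H)$ is closed in $J_\sigma$ for all $\sigma\in\C$.
\end{itemize}
\end{theorem}

Groups of countable weight are $\omega$-narrow. Thus the weight in our last result is the least possible.

\begin{corollary}
\label{cor:omega1}
There is a strong Choquet Boolean group $H$ of weight $\omega_1$ such that some abelian extension of a strong Choquet group with kernel $H$ is not Choquet.
\end{corollary}

Theorem \ref{thm:example} is proved in Section \ref{sec:example}, Theorem \ref{thm:lifting} and Corollary \ref{cor:narrow} in Section \ref{sec:lifting}, and the last two results in Section \ref{sec:converse}.

\section{A meager extension of the Cantor group: Proof of Theorem \ref{thm:example}}
\label{sec:example}

\begin{notation}
\label{not:c0}
Let $\D=\Z_2^\N$ and $\D_n=\{x\in\D:x(k)=0\text{ for all }k<n\}$. For a set $B$ and a function $y:B\to\D$, put
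$$
s_n(y)=\{b\in B:y(b)\notin\D_n\}.
$$
Let $c_0(B)$ be the group of all $y:B\to\D$ such that $s_n(y)$ is finite for every $n\in\N$.

Given a family $\mathcal L=\{L_b:b\in B\}$ of subgroups of $\D$, let
$$
H(\mathcal L)=\{y\in c_0(B):y(b)\in L_b\text{ for all }b\in B\}.
$$
We give $H(\mathcal L)$ the group topology whose base at zero consists of the subgroups
$$
N(s,n)=\{y\in H(\mathcal L):y(b)=0\text{ for }b\in s,\text{ and }y(b)\in\D_n\text{ for all }b\in B\},
$$
where $s\in[B]^{<\omega}$ and $n\in\N$.
\end{notation}

\begin{lemma}
\label{lem:binary}
$H(\mathcal L)$ has a binary base of clopen sets.
\end{lemma}

\begin{proof}
Let $\B$ consist of the cosets $y+N(s,n)$, where $y\in H(\mathcal L)$ and
\begin{equation}
\label{eq:normal}
\{b\in B:y(b)\neq0\}=s_n(y)\subseteq s.
\end{equation}
Cosets of open subgroups are clopen.

To see that $\B$ is a base, take $z\in H(\mathcal L)$, $s\in[B]^{<\omega}$ and $m\in\N$. Choose $n\ge m$ so large that each non-zero value $z(b)$ with $b\in s$ lies outside $\D_n$. Put $s'=s\cup s_n(z)$, and let $y$ agree with $z$ on $s'$ and vanish elsewhere. Then $(y,s',n)$ satisfies \eqref{eq:normal}, and $y+N(s',n)=z+N(s',n)\subseteq z+N(s,m)$.

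Now let $\{y_\lambda+N(s_\lambda,n_\lambda):\lambda\in\Lambda\}$ be a non-empty family of pairwise intersecting cosets, where each triple $(y_\lambda,s_\lambda,n_\lambda)$ satisfies \eqref{eq:normal}. Then $y_\lambda$ and $y_\mu$ agree on $s_\lambda\cap s_\mu$. So there is a function $y:B\to\D$ that agrees with $y_\lambda$ on $s_\lambda$ for each $\lambda$ and vanishes outside $\bigcup_\lambda s_\lambda$. Clearly $y(b)\in L_b$ for all $b$. We claim that
\begin{equation}
\label{eq:small}
y(b)\in\D_{n_\lambda}\quad\text{whenever }\lambda\in\Lambda\text{ and }b\notin s_\lambda.
\end{equation}
Only the case when $b\in s_\mu$ for some $\mu$ needs an argument. Take a common point $z$ of the cosets with indices $\lambda$ and $\mu$. Then $y(b)=y_\mu(b)=z(b)$, and $z(b)\in\D_{n_\lambda}$ because $y_\lambda(b)=0$.

If the numbers $n_\lambda$ are unbounded, then \eqref{eq:small} gives $y\in c_0(B)$. Otherwise, let $n_\lambda$ be the largest of them. By \eqref{eq:normal}, every non-zero value of $y$ lies outside $\D_{n_\lambda}$. So $y$ vanishes outside $s_\lambda$ by \eqref{eq:small}, and again $y\in c_0(B)$. Thus $y\in H(\mathcal L)$, and \eqref{eq:small} shows that $y$ belongs to all the given cosets.
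\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:example}]
Let $B$ be a basis of $\D$ as a vector space over $\Z_2$. For $b\in B$ put $L_b=\langle B\setminus\{b\}\rangle$, and let $\mathcal L=\{L_b:b\in B\}$. For $x\in\D$, let $B(x)$ be the finite set of basis vectors occurring in the expansion of $x$. Thus $x\in L_b$ if and only if $b\notin B(x)$. Define
$$
G=\{(y,x)\in c_0(B)\times\D:y(b)-x\in L_b\text{ for all }b\in B\}.
$$
For $s\in[B]^{<\omega}$ and $n\in\N$, consider the subgroup
$$
\widetilde N(s,n)=\{(y,x)\in G:x\in\D_n,\ y(b)\in\D_n\text{ for all }b\in B,\ y(b)=x\text{ for all }b\in s\}.
$$
These subgroups form a filter base with trivial intersection, so they are a base at zero of a Hausdorff group topology on $G$.

The homomorphism $\pi:G\to\D$ given by $\pi(y,x)=x$ is continuous. Its kernel is $H=H(\mathcal L)\times\{0\}$, and $H\cap\widetilde N(s,n)=N(s,n)\times\{0\}$. So $H$ is closed and topologically isomorphic to $H(\mathcal L)$. Item (i) now follows from Lemma \ref{lem:binary}.

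\begin{claim}
\label{claim:open}
$\pi(\widetilde N(s,n))=\D_n$ for all $s$ and $n$.
\end{claim}

\begin{proof}
Let $x\in\D_n$. Put $y(b)=x$ for $b\in s\cup B(x)$, and $y(b)=0$ for all other $b$. In the first case $y(b)-x=0$, and in the second $y(b)-x=-x\in L_b$. Hence $(y,x)\in\widetilde N(s,n)$. The reverse inclusion is clear.
\end{proof}

By Claim \ref{claim:open}, $\pi$ is open and onto. This proves (ii).

To prove (iii), let
$$
F_n=\{(y,x)\in G:x\in\langle s_n(y)\rangle\}.
$$
Let $(y,x)\in G$. For $b\in B(x)$ we have $x\notin L_b$, and so $y(b)\ne0$. Since $B(x)$ is finite, $B(x)\subseteq s_n(y)$ for some $n$. Therefore $G=\bigcup_nF_n$.

The finite set $s_n(y)$ is constant on each coset of the open subgroup $\widetilde N(\emptyset,n)$. So $\pi$ maps the part of $F_n$ lying in one such coset to a finite subset of $\D$. As $\pi$ is continuous and open, and $\D$ has no isolated points, this part is nowhere dense. Hence $F_n$ is nowhere dense, and $G$ is meager.
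\end{proof}

\section{A factorization theorem for Choquet groups}
\label{sec:factorization}

The next theorem is modeled on \cite[Sections 8 and 9]{DS}; see also \cite{DS2}. We claim no novelty for its special case with separable factors. When the factors are not separable, the entire image $p_\sigma(G)$ need not be complete, as we shall see in the proof of Corollary \ref{cor:omega1}. What remains true is that a prescribed separable part of it is complete.

\begin{theorem}
\label{thm:factorization}
Let $G$ be a Choquet subgroup of a product $\prod_{i\in I}J_i$ of completely metrizable groups. For each $\tau\in[I]^{<\omega}$, let $D_\tau$ be a countable subset of $G$. Then there is a club $\C$ on $I$ such that, for every $\sigma\in\C$, the closure in $J_\sigma$ of the group
$$
p_\sigma\Bigl(\Bigl\langle\,\bigcup\{D_\tau:\tau\in[\sigma]^{<\omega}\}\Bigr\rangle\Bigr)
$$
is contained in $p_\sigma(G)$.
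\end{theorem}

\begin{proof}
Fix a compatible metric $d_i$ on each $J_i$. A {\em code\/} is a triple $c=(x,\tau,m)$, where $x\in G$, $\tau\in[I]^{<\omega}$ and $m\ge1$ is an integer. It determines the open set
$$
B(c)=\{y\in G:d_i(y(i),x(i))<1/m\text{ for all }i\in\tau\}.
$$
Fix a winning strategy $S$ for $\pN$ in the Choquet game on $G$, regarded as a function of the moves of $\pE$. Call a sequence of codes $(c_0,\dots,c_n)$ {\em legal\/} if $B(c_{k+1})\subseteq S(B(c_0),\dots,B(c_k))$ for all $k<n$. For each legal sequence, choose a code $r(c_0,\dots,c_n)$ with
$$
B(r(c_0,\dots,c_n))\subseteq S(B(c_0),\dots,B(c_n)).
$$

Consider pairs $(\sigma,D)$, where $\sigma$ is a countable subset of $I$ and $D$ is a countable subgroup of $G$. A code $(x,\tau,m)$ {\em belongs\/} to such a pair if $x\in D$ and $\tau\subseteq\sigma$. Call the pair {\em closed\/} if:
\begin{itemize}
\item[(a)] $D_\tau\subseteq D$ for all $\tau\in[\sigma]^{<\omega}$;
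\item[(b)] $r(c_0,\dots,c_n)$ belongs to $(\sigma,D)$ whenever $(c_0,\dots,c_n)$ is a legal sequence of codes belonging to $(\sigma,D)$.
\end{itemize}
Let $\C$ be the family of all $\sigma$ such that $(\sigma,D)$ is closed for some $D$.

\begin{claim}
$\C$ is a club on $I$.
\end{claim}

\begin{proof}
Only countably many codes belong to a given pair. So any pair can be enlarged to a closed one in $\omega$ steps, and every countable subset of $I$ lies in a member of $\C$.

Coordinatewise intersections of closed pairs are closed. Hence, for $\sigma\in\C$, there is a least $D(\sigma)$ such that $(\sigma,D(\sigma))$ is closed, and $D(\sigma)\subseteq D(\sigma')$ whenever $\sigma\subseteq\sigma'$ are in $\C$. It remains to note that the union of an increasing sequence of closed pairs is closed.
\end{proof}

Fix $\sigma\in\C$ and put $D=D(\sigma)$. The closure $P$ of $p_\sigma(D)$ in $J_\sigma$ is a Polish group. Its subgroup $L=P\cap p_\sigma(G)$ contains $p_\sigma(D)$, and so is dense in $P$. By (a), it suffices to prove that $L=P$.

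\begin{claim}
\label{claim:Choquet}
$L$ is Choquet.
\end{claim}

\begin{proof}
For a code $c$ belonging to $(\sigma,D)$, let $B'(c)$ be the set of points of $L$ satisfying the inequalities that define $B(c)$. Then $B'(c)$ is open in $L$, and it is non-empty because $p_\sigma(D)\subseteq L$. Moreover, $B'(c)=L\cap p_\sigma(B(c))$. Write $\sigma$ as an increasing union of finite sets $\tau_n$.

We describe a strategy for $\pN$ on $L$. Its $n$th move will have the form $B'(r_n)$, where $r_n=r(c_0,\dots,c_n)$. Suppose that $\pE$ plays $U_n$, with $U_n\subseteq B'(r_{n-1})$ if $n\ge1$. Choose $x_n\in D$ with $p_\sigma(x_n)\in U_n$. If $n\ge1$, then $x_n\in B(r_{n-1})$. So we can find a code $c_n=(x_n,\tau,m)$ with $\tau_n\subseteq\tau\subseteq\sigma$ and $m>n$ such that
$$
B'(c_n)\subseteq U_n\qquad\text{and, if }n\ge1,\qquad B(c_n)\subseteq B(r_{n-1}).
$$
The sequence $(c_0,\dots,c_n)$ is legal, and $r_n$ belongs to $(\sigma,D)$ by (b). Since $B(r_n)\subseteq B(c_n)$, we have $B'(r_n)\subseteq U_n$. Player $\pN$ replies with $B'(r_n)$.

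As $S$ is winning, there is $g\in\bigcap_nB(c_n)$. By the choice of the codes, $p_\sigma(x_n)$ converges to $p_\sigma(g)$. Hence $p_\sigma(g)\in L$, and $p_\sigma(g)\in B'(c_n)\subseteq U_n$ for all $n$.
\end{proof}

By Claim \ref{claim:Choquet}, $L$ is comeager in $P$. For each $z\in P$, the comeager sets $L$ and $zL$ intersect, so $z\in LL^{-1}=L$. Thus $L=P$.
\end{proof}

\begin{corollary}
\label{cor:narrow:Cf}
Every $\omega$-narrow Choquet group $H$ is \Cf.
\end{corollary}

\begin{proof}
Embed $H$ in a product $\prod_{i\in I}J_i$ of Polish groups. For $\tau\in[I]^{<\omega}$, choose a countable set $D_\tau\subseteq H$ such that $p_\tau(D_\tau)$ is dense in $p_\tau(H)$. For each countable $\sigma\subseteq I$, the image of $\bigcup\{D_\tau:\tau\in[\sigma]^{<\omega}\}$ under $p_\sigma$ is dense in $p_\sigma(H)$. So $p_\sigma(H)$ is closed in $J_\sigma$ for all $\sigma$ in the club given by Theorem \ref{thm:factorization}.
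\end{proof}

\section{Lifting plays from the quotient: Proof of Theorem \ref{thm:lifting}}
\label{sec:lifting}

In this section $H$ is a \Cf\ closed normal subgroup of $G$, and $\pi:G\to G/H$ is the quotient map, which is open.

\begin{lemma}
\label{lem:rule}
There is a rule that assigns to each finite sequence $(x_0,U_0),\dots,(x_n,U_n)$, where $U_k$ is open in $G$ and $x_k\in U_k$, an open set $R_n$ with $x_n\in R_n\subseteq U_n$, and that has the following property. If an infinite sequence of such pairs satisfies $U_{n+1}\subseteq R_n$ for all $n$, and $\bigcap_n\pi(R_n)\ne\emptyset$, then $\bigcap_nU_n\neq\emptyset$.
\end{lemma}

\begin{proof}
Fix an embedding of $H$ and a club $\C$ as in Definition \ref{def:Cf}. For $\sigma\in\C$, call a subset of $H$ a {\em $\sigma$-neighbourhood\/} if it contains $H\cap p_\sigma^{-1}(O)$ for some neighbourhood $O$ of the identity in $J_\sigma$. Fix a countable base $\{N(\sigma,m):m\in\N\}$ of the filter of $\sigma$-neighbourhoods. Every neighbourhood of the identity in $H$ is a $\sigma$-neighbourhood for all sufficiently large $\sigma\in\C$.

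On receiving $(x_n,U_n)$, choose first a symmetric open neighbourhood $W_n$ of the identity in $G$, and then $\sigma_n\in\C$, so that:
\begin{itemize}
\item[(i)] $x_nW_n^2\subseteq U_n$;
\item[(ii)] if $n\ge1$, then $W_n^3\subseteq W_{n-1}$ and $x_{n-1}^{-1}W_nx_{n-1}\subseteq W_{n-1}$;
\item[(iii)] $W_n\cap H\subseteq N(\sigma_l,m)$ for all $l,m<n$;
\item[(iv)] $W_n\cap H$ is a $\sigma_n$-neighbourhood, and $\sigma_l\subseteq\sigma_n$ for all $l<n$.
\end{itemize}
Put $R_n=x_nW_n\cap W_nx_n$.

Consider an infinite sequence with $U_{n+1}\subseteq R_n$ for all $n$. Since $\C$ is a club, $\sigma=\bigcup_n\sigma_n$ is in $\C$. Every $\sigma$-neighbourhood is a $\sigma_l$-neighbourhood for some $l$. So (iii) and (iv) show that
\begin{equation}
\label{eq:base}
\{W_n\cap H:n\in\N\}\text{ is a base of the filter of $\sigma$-neighbourhoods.}
\end{equation}

Suppose that $\pi(g)\in\bigcap_n\pi(R_n)$. Choose $u_n\in R_n\cap gH$ and put $h_n=g^{-1}u_n\in H$. The sets $R_n$ decrease and $H$ is normal. Hence, for $l,m\ge n\ge1$,
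\begin{equation}
\label{eq:Cauchy}
h_l^{-1}h_m=u_l^{-1}u_m\in W_{n-1}\cap H
\qquad\text{and}\qquad
u_lu_m^{-1}\in W_{n-1}\cap H.
\end{equation}

\begin{claim}
\label{claim:conjugation}
For each $n\ge1$ there is $k\in\N$ such that $g^{-1}(W_k\cap H)g\subseteq W_{n-1}\cap H$.
\end{claim}

\begin{proof}
Write $g=cu_n$ and $u_n=x_nw$, where $c\in H$ and $w\in W_n$. Conjugation by the element $c$ of $H$ preserves the filter of $\sigma$-neighbourhoods. By \eqref{eq:base}, there is $k$ with $c^{-1}(W_k\cap H)c\subseteq W_{n+1}$. Now (ii) gives
$$
g^{-1}(W_k\cap H)g\subseteq w^{-1}x_n^{-1}W_{n+1}x_nw\subseteq W_n^3\subseteq W_{n-1}.
$$
The left-hand side is also contained in $H$, by normality.
\end{proof}

We have $h_lh_m^{-1}=g^{-1}(u_lu_m^{-1})g$. So \eqref{eq:base}, \eqref{eq:Cauchy} and Claim \ref{claim:conjugation} imply that the sequence $(p_\sigma(h_n))$ is Cauchy for both the left and the right uniformity of $p_\sigma(H)$. This group is completely metrizable, hence Raikov complete \cite[Section 4.3]{AT}. Thus $p_\sigma(h_n)$ converges to $p_\sigma(h)$ for some $h\in H$.

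Let $n\in\N$. By \eqref{eq:base}, there is $m\ge n$ with $h_m^{-1}h\in W_n$. Then
$$
gh=u_m(h_m^{-1}h)\in R_nW_n\subseteq x_nW_n^2\subseteq U_n.
$$
Therefore $gh\in\bigcap_nU_n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:lifting}]
(i) Fix a winning strategy for $\pN$ in the strong Choquet game on $G/H$. When $\pE$ plays $(x_n,U_n)$ on $G$, player $\pN$ computes $R_n$ by Lemma \ref{lem:rule} and treats $(\pi(x_n),\pi(R_n))$ as a move of $\pE$ on $G/H$. If the strategy answers $O_n$, then $\pN$ plays
\begin{equation}
\label{eq:reply}
U_n'=R_n\cap\pi^{-1}(O_n)
\end{equation}
on $G$. This set contains $x_n$. The play on $G/H$ is legal, because $\pi(R_{n+1})\subseteq\pi(U_n')\subseteq O_n$. Hence $\bigcap_n\pi(R_n)\neq\emptyset$, and $\bigcap_nU_n\ne\emptyset$ by Lemma \ref{lem:rule}.

(ii) Argue in the same way, with $\pN$ choosing an arbitrary point $x_n\in U_n$. The set \eqref{eq:reply} is non-empty because $\emptyset\ne O_n\subseteq\pi(R_n)$.

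(iii) Suppose that $G$ is not Baire, and fix a winning strategy for $\pE$ in the Choquet game on $G$. When this strategy produces $U_n$, let $\pE$ choose $x_n\in U_n$, compute $R_n$, and play $\pi(R_n)$ on $G/H$. If $\pN$ answers $O_n$, then $\pE$ treats \eqref{eq:reply} as the reply of $\pN$ on $G$. In the end $\bigcap_nU_n=\emptyset$, so $\bigcap_n\pi(R_n)=\emptyset$ by Lemma \ref{lem:rule}. Thus $\pE$ has a winning strategy on $G/H$, and $G/H$ is not Baire.
\end{proof}

Corollary \ref{cor:narrow} follows from Theorem \ref{thm:lifting}, Corollary \ref{cor:narrow:Cf} and Remark \ref{rem:Gdelta}.

\section{Technical lemmas}
\label{sec:technical}

Throughout this section, $I$ is an infinite set and $H$ is a subgroup of a product $J=\prod_{i\in I}J_i$ of completely metrizable {\em divisible abelian\/} groups. Fix a compatible invariant metric on each $J_i$. It is complete, since $J_i$ is Raikov complete and abelian. We write $\|a\|$ for the distance from $a\in J_i$ to zero.

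\begin{notation}
Let $M=J/H$, regarded as an abstract group. For countable $\sigma\subseteq I$, put
$$
M_\sigma=\{j+H:j\in J\text{ and }p_\sigma(j)\in\Cl(p_\sigma(H))\}.
$$
\end{notation}

The condition on $j$ depends only on the coset $j+H$. So $M_\sigma$ is a subgroup of $M$, and
$$
M_\sigma=\bigcap\{M_\tau:\tau\in[\sigma]^{<\omega}\}.
$$
If $\tau$ is finite and $\varepsilon>0$, then each element of $M_\tau$ has a representative $j$ with $\|j(i)\|<\varepsilon$ for all $i\in\tau$.

Item (ii) of the next lemma says that $M_\sigma$ is a cotorsion group. It is a relative of the known fact that $\varprojlim^1$ of a tower of abelian groups is cotorsion \cite{WH}.

\begin{lemma}
\label{lem:M}
Let $\tau_0\subseteq\tau_1\subseteq\cdots$ be finite subsets of $I$ with union $\sigma$.
\begin{itemize}
\item[(i)] If $m_n\in M$ and $m_{n+1}-m_n\in M_{\tau_n}$ for all $n$, then there is $m\in M$ with $m-m_n\in M_{\tau_n}$ for all $n$.
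\item[(ii)] $\Ext(F,M_\sigma)=0$ for every torsion-free abelian group $F$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Recursively choose representatives $j_n$ of $m_n$ such that $\|j_{n+1}(i)-j_n(i)\|<2^{-n}$ for $i\in\tau_n$. Define $j(i)=\lim_nj_n(i)$ for $i\in\sigma$, and $j(i)=0$ otherwise. For $k\ge n$, the point $p_{\tau_n}(j_k-j_n)$ lies in the closed group $\Cl(p_{\tau_n}(H))$. So does the limit $p_{\tau_n}(j-j_n)$. Thus $m=j+H$ is as required.

(ii) The group $F$ embeds in a direct sum of copies of $\Q$, so it suffices to treat $F=\Q$; see \cite[\S54]{F}. The group $\Q$ has a free resolution given by the generators $q_n=1/n!$ and the relations $q_n=(n+1)q_{n+1}$. Hence it suffices to solve in $M_\sigma$ every system
\begin{equation}
\label{eq:system}
x_n-(n+1)x_{n+1}=c_n\qquad(n\in\N)
\end{equation}
with $c_n\in M_\sigma$. Choose representatives $a_n$ of $c_n$ with $\|a_n(i)\|<2^{-n}/n!$ for $i\in\tau_n$. For $i\in\sigma$, the series
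$$
z_n(i)=\sum_{k\ge n}\frac{k!}{n!}\,a_k(i)
$$
converges, and $z_n(i)-(n+1)z_{n+1}(i)=a_n(i)$. For $i\notin\sigma$, put $z_0(i)=0$ and use the divisibility of $J_i$ to choose $z_1(i),z_2(i),\dots$ satisfying the same equations. Each $p_\sigma(z_n)$ is a limit of elements of the closed group $\Cl(p_\sigma(H))$. So the cosets $x_n=z_n+H$ lie in $M_\sigma$ and solve \eqref{eq:system}.
\end{proof}

\begin{notation}
Let $T=[I]^{<\omega}$. For $\tau\in T$, put $T_\tau=\{t\in T:\tau\subseteq t\}$. For $k:T\to\Z$, let $\supp(k)=\{t\in T:k(t)\ne0\}$. The characteristic function of $A\subseteq T$ is $1_A$.

By an {\em ideal\/} we mean a non-empty family $\I$ of countable subsets of $T$ that is closed under subsets and finite unions. The group of all $k:T\to\Z$ with $\supp(k)\in\I$ is denoted by $Z(\I)$.
\end{notation}

\begin{definition}
\label{def:admissible}
A pair $(\I,\psi)$ is {\em admissible\/} if $\I$ is an ideal and $\psi:Z(\I)\to M$ is a homomorphism such that $\psi(k)\in M_\tau$ whenever $k\in Z(\I)$, $\tau\in T$ and $\supp(k)\subseteq T_\tau$.
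\end{definition}

For every countably infinite $\sigma\subseteq I$, fix finite sets $t^\sigma_0\subsetneq t^\sigma_1\subsetneq\cdots$ with union $\sigma$, and put $A_\sigma=\{t^\sigma_n:n\in\N\}$. Every infinite subset of $A_\sigma$ has union $\sigma$. So $A_\sigma\cap A_\rho$ is finite for $\sigma\ne\rho$.

\begin{lemma}
\label{lem:start}
Suppose that an element $\xi_\sigma\in M_\sigma$ is given for each countably infinite $\sigma\subseteq I$. Then there is an admissible pair $(\I_0,\psi_0)$ such that:
\begin{itemize}
\item[(i)] $\I_0$ contains all finite subsets of $T$, and $\psi_0$ vanishes on finitely supported functions;
\item[(ii)] $A_\sigma\in\I_0$ and $\psi_0(1_{A_\sigma})=\xi_\sigma$ for every countably infinite $\sigma\subseteq I$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q_\sigma$ be the quotient of $\Z^{A_\sigma}$ by its subgroup of finitely supported functions. The class of the constant function $1$ generates an infinite cyclic subgroup of $Q_\sigma$. The quotient by this subgroup is torsion-free, since a function is eventually constant whenever a non-zero multiple of it is. By Lemma \ref{lem:M}(ii), homomorphisms from this cyclic subgroup to $M_\sigma$ extend over $Q_\sigma$. We obtain a homomorphism $\chi_\sigma:\Z^{A_\sigma}\to M_\sigma$ that vanishes on finitely supported functions and sends $1$ to $\xi_\sigma$.

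Let $\I_0$ be the ideal generated by the finite sets and the sets $A_\sigma$. A member of $\I_0$ has infinite intersection with only finitely many $A_\sigma$. So
$$
\psi_0(k)=\sum_\sigma\chi_\sigma(k|_{A_\sigma})
$$
defines a homomorphism on $Z(\I_0)$, and it satisfies (i) and (ii). Suppose that $\supp(k)\subseteq T_\tau$. If $\chi_\sigma(k|_{A_\sigma})\neq0$, then $T_\tau$ meets $A_\sigma$, so $\tau\subseteq\sigma$ and $M_\sigma\subseteq M_\tau$. Hence $\psi_0(k)\in M_\tau$.
\end{proof}

\begin{lemma}
\label{lem:step}
Let $(\I,\psi)$ be admissible, and let $\sigma\subseteq I$ be countable. Suppose that $A\subseteq[\sigma]^{<\omega}$ and that $A\setminus T_\tau\in\I$ for all $\tau\in[\sigma]^{<\omega}$. Let $\I'$ be the ideal generated by $\I\cup\{A\}$. Then $\psi$ extends to a homomorphism $\psi'$ such that $(\I',\psi')$ is admissible.
\end{lemma}

\begin{proof}
Put $L=Z(\I)$ and $L'=Z(\I')$. For $k\in L'$ and $\tau\in[\sigma]^{<\omega}$, let $k^\tau$ be the function that vanishes on $A\cap T_\tau$ and agrees with $k$ elsewhere. The assumption on $A$ gives $k^\tau\in L$. Consider the subgroup
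$$
E=\{(k,m)\in L'\times M:m-\psi(k^\tau)\in M_\tau\text{ for all }\tau\in[\sigma]^{<\omega}\}
$$
of $L'\times M$.

\begin{claim}
\label{claim:E}
The projection $E\to L'$ is onto, its kernel is $\{0\}\times M_\sigma$, and $E$ contains the graph $\Gamma$ of $\psi$.
\end{claim}

\begin{proof}
Let $k\in L'$. If $\tau\subseteq\tau'$ are finite subsets of $\sigma$, then $k^{\tau'}-k^\tau$ belongs to $L$ and is supported in $T_\tau$. Therefore
\begin{equation}
\label{eq:coherent}
\psi(k^{\tau'})-\psi(k^\tau)\in M_\tau.
\end{equation}
Write $\sigma$ as an increasing union of finite sets $\tau_n$. By \eqref{eq:coherent} and Lemma \ref{lem:M}(i), there is $m\in M$ with $m-\psi(k^{\tau_n})\in M_{\tau_n}$ for all $n$. Each finite $\tau\subseteq\sigma$ lies in some $\tau_n$, so \eqref{eq:coherent} shows that $(k,m)\in E$.

The description of the kernel is immediate. Finally, if $k\in L$, then $k-k^\tau$ belongs to $L$ and is supported in $T_\tau$. Hence $(k,\psi(k))\in E$.
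\end{proof}

Claim \ref{claim:E} gives an exact sequence
$$
0\to M_\sigma\to E/\Gamma\to L'/L\to0.
$$
The group $L'/L$ is torsion-free, because a function and its non-zero multiples have the same support. So the sequence splits, by Lemma \ref{lem:M}(ii). Choose a subgroup $E'$ with $\Gamma\subseteq E'\subseteq E$ such that $E'/\Gamma$ maps isomorphically onto $L'/L$. Then $E'$ projects isomorphically onto $L'$. Thus $E'$ is the graph of a homomorphism $\psi':L'\to M$ extending $\psi$.

To check admissibility, let $k\in L'$ and $\supp(k)\subseteq T_\tau$. If $\tau\not\subseteq\sigma$, then $A\cap T_\tau=\emptyset$. In this case $k\in L$, and $\psi'(k)=\psi(k)\in M_\tau$. If $\tau\subseteq\sigma$, then $\psi(k^\tau)\in M_\tau$ by admissibility of $(\I,\psi)$, and $\psi'(k)-\psi(k^\tau)\in M_\tau$ because $E'\subseteq E$. Again $\psi'(k)\in M_\tau$.
\end{proof}

We give $Z(\I)$ the group topology whose base at zero consists of the subgroups
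$$
V_\tau=\{k\in Z(\I):\supp(k)\subseteq T_\tau\}\qquad(\tau\in T).
$$
Note that $V_\tau=\bigcap_{i\in\tau}V_{\{i\}}$ for non-empty $\tau$. Since the members of $T$ are finite,
\begin{equation}
\label{eq:separated}
\bigcap_{i\in\sigma}V_{\{i\}}=\{0\}\quad\text{for every infinite }\sigma\subseteq I.
\end{equation}
In particular, this topology is Hausdorff.

\begin{proposition}
\label{prop:K}
Every admissible pair $(\I_0,\psi_0)$ extends to an admissible pair $(\I,\psi)$ such that $Z(\I)$ is strong Choquet.
\end{proposition}

\begin{proof}
The union of a chain of admissible pairs is admissible. By Zorn's lemma, there is a maximal admissible pair $(\I,\psi)$ extending $(\I_0,\psi_0)$.

Suppose that $\pE$ plays $(k_n,U_n)$ in the strong Choquet game on $Z(\I)$. Let $\pN$ reply with a coset $k_n+V_{\tau_n}\subseteq U_n$, where the finite sets $\tau_n$ increase and $|\tau_n|\ge n$. Each set $\bigcup\supp(k_l)$ is a countable subset of $I$. Player $\pN$ fixes an enumeration of it at move $l$, and includes its first $n$ elements in $\tau_n$ for all $n\ge l$. Then $\sigma=\bigcup_n\tau_n$ satisfies $\supp(k_l)\subseteq[\sigma]^{<\omega}$ for all $l$.

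For $m\ge n$ we have $k_m-k_n\in V_{\tau_n}$, so $k_m$ agrees with $k_n$ outside $T_{\tau_n}$. Since $\bigcap_nT_{\tau_n}=\emptyset$, there is a function $k:T\to\Z$ that agrees with $k_n$ outside $T_{\tau_n}$ for every $n$. Its support $A$ is contained in $[\sigma]^{<\omega}$. If $\tau\in[\sigma]^{<\omega}$, then $\tau\subseteq\tau_n$ for some $n$, and
$$
A\setminus T_\tau\subseteq A\setminus T_{\tau_n}\subseteq\supp(k_n)\in\I.
$$
By Lemma \ref{lem:step} and maximality, $A\in\I$. Therefore $k\in Z(\I)$, and $k\in k_n+V_{\tau_n}\subseteq U_n$ for all $n$.
\end{proof}

\section{Abelian kernels: Proofs of Theorem \ref{thm:characterization} and Corollary \ref{cor:omega1}}
\label{sec:converse}

\begin{proof}[\bf Proof of Theorem \ref{thm:characterization}]
The implications (i)$\Rightarrow$(ii) and (i)$\Rightarrow$(iii) are contained in Theorem \ref{thm:lifting}. Both (ii) and (iii) imply (iv), since strong Choquet spaces are Choquet.

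(v)$\Rightarrow$(i). The topology of an abelian topological group is generated by invariant pseudometrics. So $H$ embeds in a product of metrizable abelian groups, and hence in the product of their completions. Apply (v) to this embedding.

(iv)$\Rightarrow$(v). Let $H$ be a subgroup of a product $J=\prod_{i\in I}J_i$ of completely metrizable groups. We first reduce to the setting of Section \ref{sec:technical}. Replacing $J_i$ by the closure of the projection of $H$, we may assume that $J_i$ is abelian. Next, embed $J_i$ algebraically in a divisible abelian group, and topologize that group by declaring $J_i$ to be an open subgroup. The result is completely metrizable and contains $J_i$ as a closed subgroup. Neither change affects whether $p_\sigma(H)$ is closed, so we may assume that each $J_i$ is divisible. Finally, if $I$ is finite, add countably many trivial factors. The conclusion for the enlarged product then says that $H$ is closed in $J$, which is the conclusion for the original one.

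For each countably infinite $\sigma\subseteq I$, choose $a_\sigma\in J$ with $p_\sigma(a_\sigma)\in\Cl(p_\sigma(H))$, in such a way that
\begin{equation}
\label{eq:witness}
p_\sigma(a_\sigma)\notin p_\sigma(H)\quad\text{whenever }p_\sigma(H)\text{ is not closed in }J_\sigma.
\end{equation}
Apply Lemma \ref{lem:start} with $\xi_\sigma=a_\sigma+H$, and then apply Proposition \ref{prop:K}. We obtain an admissible pair $(\I,\psi)$ such that $K=Z(\I)$ is strong Choquet and
\begin{equation}
\label{eq:psi}
\psi(1_{\{t\}})=0\ \text{ for all }t\in T,\qquad
\psi(1_{A_\sigma})=a_\sigma+H\ \text{ for all countably infinite }\sigma.
\end{equation}
Consider the following topological subgroup of $J\times K$:
$$
G=\{(j,k)\in J\times K:j+H=\psi(k)\}.
$$

\begin{claim}
\label{claim:extension}
$G$ is an abelian extension of $K$ with kernel $H$.
\end{claim}

\begin{proof}
The projection $\pi:G\to K$ is a continuous surjective homomorphism. Its kernel is $H\times\{0\}$, which is therefore closed in $G$. Every neighbourhood of zero in $G$ contains a set of the form
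$$
W=\{(j,k)\in G:k\in V_\tau\text{ and }\|j(i)\|<\varepsilon\text{ for all }i\in\tau\},
$$
where $\tau\in T$ and $\varepsilon>0$. If $k\in V_\tau$, then $\psi(k)\in M_\tau$ by admissibility. So $\psi(k)$ has a representative $j$ with $\|j(i)\|<\varepsilon$ for all $i\in\tau$. Hence $\pi(W)=V_\tau$, and $\pi$ is open.
\end{proof}

By Claim \ref{claim:extension} and (iv), the group $G$ is Choquet. The map
$$
(j,k)\mapsto\bigl(j(i),\,k+V_{\{i\}}\bigr)_{i\in I}
$$
embeds $G$ in the product of the groups $J_i\times K/V_{\{i\}}$. These groups are completely metrizable, since $K/V_{\{i\}}$ is discrete. By \eqref{eq:psi}, the set $D_\tau=\{(0,1_{\{\tau\}})\}$ is contained in $G$ for each $\tau\in T$. Apply Theorem \ref{thm:factorization} to this embedding and these sets, and let $\C$ be the club of infinite members of the resulting club.

Fix $\sigma\in\C$. The elements
$$
g_n=\Bigl(0,\ \sum_{l<n}1_{\{t^\sigma_l\}}\Bigr)\qquad(n\in\N)
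$$
lie in the subgroup generated by $\bigcup\{D_\tau:\tau\in[\sigma]^{<\omega}\}$. Let $i\in\sigma$. For all large $n$ we have $i\in t_n^\sigma$, and then the $i$th coordinate of $g_n$ equals $(0,1_{A_\sigma}+V_{\{i\}})$. By Theorem \ref{thm:factorization}, there is $(j,k)\in G$ such that
$$
j(i)=0\quad\text{and}\quad k-1_{A_\sigma}\in V_{\{i\}}\qquad\text{for all }i\in\sigma.
$$
Now \eqref{eq:separated} gives $k=1_{A_\sigma}$, so $a_\sigma-j\in H$ by \eqref{eq:psi}. Since $p_\sigma(j)=0$, it follows that $p_\sigma(a_\sigma)\in p_\sigma(H)$. By \eqref{eq:witness}, the group $p_\sigma(H)$ is closed in $J_\sigma$. This proves (v).
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:omega1}]
Let $F$ be the countable dense subgroup of $\D$ consisting of the finitely supported sequences. In Notation \ref{not:c0}, take $B=\omega_1$ and $L_b=F$ for all $b$, and put $H=H(\mathcal L)$. By Lemma \ref{lem:binary}, $H$ is strong Choquet. The base constructed in that lemma has cardinality $\omega_1$. The weight of $H$ is exactly $\omega_1$, because the open subgroup $N(\emptyset,1)$ has uncountable index.

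Give $c_0(\omega_1)$ the topology of uniform convergence, which is completely metrizable, and let $F_d$ be $F$ with the discrete topology. The map $y\mapsto(y,(y(b))_{b\in\omega_1})$ embeds $H$ in $c_0(\omega_1)\times F_d^{\omega_1}$. Let $\sigma$ be a countable set of coordinates of this product that includes the coordinate of the factor $c_0(\omega_1)$. Choose $b\in\omega_1\setminus\sigma$ and a sequence $(x_n)$ in $F$ converging to a point $x\in\D\setminus F$.

Let $y_n$ and $y$ take the values $x_n$ and $x$ at $b$, respectively, and vanish elsewhere. Then $y_n\in H$ and $p_\sigma(y_n)$ converges to $(y,0)$. This point is not in $p_\sigma(H)$, because $y\notin H$. So $p_\sigma(H)$ is not closed. Every club has a member that includes the coordinate of $c_0(\omega_1)$. Hence $H$ fails item (v) of Theorem \ref{thm:characterization}, and therefore it fails item (iv).
\end{proof}

\section{Open questions}
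\label{sec:questions}

Commutativity is essential to our proof of the implication (iv)$\Rightarrow$(v) in Theorem \ref{thm:characterization}.

\begin{question}
Which non-abelian topological groups $H$ have the property that every extension of a Choquet group with kernel $H$ is Choquet?
\end{question}

Normality of $H$ is used in the proof of Lemma \ref{lem:rule} to show that a certain sequence is right Cauchy.

\begin{question}
Does Theorem \ref{thm:lifting} hold for an arbitrary \Cf\ closed subgroup $H$ and the coset space $G/H$?
\end{question}

Theorem \ref{thm:example} has a compact metrizable quotient, and Corollary \ref{cor:omega1} has a kernel of weight $\omega_1$. We do not know whether these two features can be combined in ZFC.

\begin{question}
Is there, in ZFC, a non-Choquet extension of a Polish group whose kernel is a Choquet group of weight $\omega_1$?
\end{question}

Our strategies use the whole history of the play. So Corollary \ref{cor:narrow} leaves open the corresponding statement for pseudocompleteness.

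\begin{question}
Suppose that $H$ is a closed normal $\omega$-narrow subgroup of $G$, and that $H$ and $G/H$ are pseudocomplete in the sense of Oxtoby. Must $G$ be pseudocomplete?
\end{question}

\begin{thebibliography}{99}

\bibitem{AT} A.V. Arhangel'skii and M.G. Tkachenko, {\em Topological Groups and Related Structures}, Atlantis Press/World Scientific, 2008.

\bibitem{BH} T. Banakh and O. Hryniv, {\em Some Baire category properties of topological groups}, arXiv:1901.01420.

\bibitem{BT} M. Bruguera and M. Tkachenko, {\em The three space problem in topological groups}, Topology Appl. 153 (2006), 2278--2302.

\bibitem{CRob} W.W. Comfort and L.C. Robertson, {\em Extremal phenomena in certain classes of totally bounded groups}, Dissertationes Math. 272 (1988).

\bibitem{CR} W.W. Comfort and K.A. Ross, {\em Pseudocompactness and uniform continuity in topological groups}, Pacific J. Math. 16 (1966), 483--496.

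\bibitem{DS} A. Dorantes-Aldama and D. Shakhmatov, {\em Completeness and compactness properties in metric spaces, topological groups and function spaces}, arXiv:1603.07459.

\bibitem{DS2} A. Dorantes-Aldama and D. Shakhmatov, {\em A factorization theorem for weak $\alpha$-favourability}, RIMS K\^oky\^uroku 2110.

\bibitem{F} L. Fuchs, {\em Infinite Abelian Groups}, Vol. I, Academic Press, 1970.

\bibitem{G} I.I. Guran, {\em On topological groups close to being Lindel\"of}, Soviet Math. Dokl. 23 (1981), 173--175.

\bibitem{K} A.S. Kechris, {\em Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{vMP} J. van Mill and R. Pol, {\em The Baire category theorem in products of linear spaces and topological groups}, Topology Appl. 22 (1986), 267--282.

\bibitem{RD} W. Roelcke and S. Dierolf, {\em Uniform Structures on Topological Groups and Their Quotients}, McGraw-Hill, 1981.

\bibitem{WH} R.B. Warfield, Jr. and M. Huber, {\em On the values of the functor $\varprojlim^1$}, Arch. Math. (Basel) 33 (1979), 430--436.

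\bibitem{W} H.E. White, Jr., {\em Topological spaces that are $\alpha$-favorable for a player with perfect information}, Proc. Amer. Math. Soc. 50 (1975), 477--482.

\end{thebibliography}

\end{document}
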